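# The smallest nontrivial snarks of oddness 4: removing the connectivity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goedgebeur, Máčajová and Škoviera proved that the smallest snarks with oddness at least 4 and cyclic connectivity *exactly* 4 have 44 vertices, and that there are 31 of them. They left the cyclically 5-edge-connected case open. We prove that every cyclically 5-edge-connected cubic graph on at most 44 vertices has oddness at most 2. Their 31 graphs are therefore precisely the smallest nontrivial snarks of oddness greater than 2. This settles a problem of Brinkmann, Goedgebeur, Hägglund and Markström.

## 1. Introduction

The *oddness* ω(G) of a bridgeless cubic graph G is the least number of odd cycles in a 2-factor. *Colourable* means 3-edge-colourable, and *cyclically k-connected* means cyclically k-edge-connected. A *nontrivial snark* is an uncolourable, cyclically 4-connected cubic graph of girth at least 5.

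Brinkmann, Goedgebeur, Hägglund and Markström [3, Problem 2] asked for the smallest nontrivial snark of oddness greater than 2. The following was known.

- There is none on at most 36 vertices [3]. Lukot'ka, Máčajová, Mazák and Škoviera [10] found one on 44 vertices.
- Among graphs of cyclic connectivity exactly 4, the minimum order is 44 [8]. It is attained by a set 𝓜 of exactly 31 graphs, all of girth 5 and oddness 4. This is the main theorem of [9].
- Brinkmann and Van Overberghe [4] recently generated all nontrivial snarks up to order 38 and all strong snarks up to order 40. Snarks of oddness at least 4 are strong, so enumeration now reaches order 40, but not 42 or 44.

The bound 44 is quoted in passing in [4] without the connectivity hypothesis. However, [8] and [9] both state explicitly that the cyclically 5-connected case is open. We settle that case.

**Theorem 1.** *Every cyclically 5-connected cubic graph on at most 44 vertices has oddness at most 2.*

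Together with [8, 9], this answers the problem completely.

**Theorem 2.** *A cyclically 4-connected cubic graph on at most 44 vertices has oddness at least 4 if and only if it belongs to 𝓜. In particular, the smallest nontrivial snarks of oddness greater than 2 have 44 vertices, and there are exactly 31 of them.*

The proof relies on published results, several of them computer-assisted, but needs no new computation. Section 3 shows that a graph of oddness at least 4 stays uncolourable after deleting a cycle of length at most 7 and any further vertex. Section 4 shows that a smallest counterexample has only trivial 5-edge-cuts. Sections 5 and 6 choose the cycle and the vertex so that no edge-chromatic critical subgraph can avoid them.

## 2. Preliminaries

Let P\* be the Petersen graph minus a vertex. We use the following results.

**(A)** [8] A cubic graph with cyclic connectivity 4 and oddness at least 4 has at least 44 vertices.

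**(B)** [13, Lemma 2.5 and Theorem 2.7] If deleting at most two vertices makes a bridgeless cubic graph colourable, then its oddness is at most 2.

**(C)** [7, 10] A connected bridgeless cubic graph of oddness at least 4 has at least 28 vertices. Those of order 28 have girth 5, and the only 3-connected one contains three disjoint copies of P\*.

**(D)** [3]; see also [12]. Uncolourable cubic graphs that are cyclically 4-connected of order at most 18, or cyclically 5-connected of order at most 22, are hypohamiltonian. Hence deleting any two vertices makes them colourable. The cyclically 5-connected ones of order 22 are the two Loupekine snarks. There are exactly two cyclically 5-connected snarks of order 24.

**(E)** [2] No nontrivial snark of girth at least 7 has at most 42 vertices.

**(F)** [11] Consider a side of a cycle-separating 5-edge-cut in a cyclically 5-connected cubic graph. Unless it is a pentagon, it can be completed to a cyclically 5-connected cubic graph by attaching a path on three new vertices.

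**(G)** Let H be a connected uncolourable simple graph of maximum degree 3 whose proper subgraphs are all colourable. By Vizing's adjacency lemma [14], H has minimum degree at least 2, and its vertices of degree 2 are pairwise at distance at least 3. By Cranston and Rabern [6], if H ≠ P\* then H has average degree at least 46/17. Equivalently, at most 5|H|/17 of its vertices have degree 2.

**(H)** [1] A graph of girth at least 8 and average degree 1+x ≥ 2 has at least 2(1+x+x²+x³) vertices.

We identify vertex sets with the subgraphs they induce. For a set U in a cubic graph, k(U) is the number of edges leaving U. We have k(U) ≡ |U| (mod 2). If U is connected with cycle rank β, then k(U) = |U|+2−2β.

**Labellings.** The colours 1, 2, 3 are the nonzero elements of ℤ₂². A *labelling* of U assigns colours to all edges with an end in U. A vertex of U is a *defect* if its edges do not have three different colours. Its colours are then x, x, γ, where possibly γ = x, and we call γ its *charge*. The colours on the edges leaving U sum to the sum of the charges. By (B), a bridgeless cubic graph that has a labelling with at most two defects has oddness at most 2.

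An *even factor* is a spanning subgraph consisting of cycles and isolated vertices. It has an even number of odd components. Colouring its cycles with 1 and 2, and all other edges with 3, gives a labelling with one defect at any prescribed vertex of each odd component, and no other defects.

**Chains.** Take a labelling of U with at most one defect. At a defect (x, x, γ), regard the two x-edges as consecutive and the γ-edge as ending there. The edges coloured i or j then split into trails, the *(i,j)-chains*. Switching the two colours on a chain does not change the set of defects.

The chains pair up the edges of colours i and j that leave U. There is one exception: if there is a defect of charge i or j, then exactly one such edge is *unpaired*, and its chain ends at the defect.

## 3. Deleting a short cycle

A cycle is *short* if its length is 5, 6 or 7.

**Lemma 3.** *Let G be a bridgeless cubic graph of girth at least 5 with ω(G) ≥ 4. For every short cycle C and every vertex v, the graph G − V(C) − v is uncolourable.*

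*Proof.* Suppose not. The cycle C is induced. Let m be its length, and call the m edges leaving it *spokes*. Then V(G)∖V(C) has a labelling with exactly one defect: if a labelling has no defect, recolour one spoke. Every labelling with exactly one defect gives a cyclic *word* of spoke colours.

Take any such labelling, and name the colours so that the charge is 3. The edges coloured 1 or 2 form cycles and h paths joining spokes in pairs. They may also leave the defect isolated. Among these cycles and the isolated vertex, only the one containing the defect can be odd.

If h = 0, adding C gives an even factor with at most two odd components, which is impossible. So h ≥ 1, and the ends of the paths divide C into 2h arcs. Adding every second arc, in the two possible ways, gives even factors F₁ and F₂. The inner vertices of the omitted arcs are isolated.

Each Fᵢ has at least four odd components, so at least three of them meet C. Let cᵢ be the number of cycles of Fᵢ that meet C. We have cᵢ ≤ h ≤ 3, and if one cᵢ equals h then the other equals 1. Thus c₁+c₂ ≤ h+1, and

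$$6\le c_1+c_2+(m-2h)\le m+1-h. \tag{1}$$

This excludes m = 5.

If m = 6, then h = 1, so every word has colour multiplicities (1,1,4). Switching the unpaired (1,3)-chain gives multiplicities (0,1,5) or (2,1,3), a contradiction.

Let m = 7. By (1), colour 3 occurs three or five times, and the other two colours occur an even number of times. So no colour occurs exactly once in any word. If a colour i were absent, switching the unpaired (i,3)-chain would make it occur once. Hence every word has multiplicities (2,2,3), and equality holds in (1).

One of the factors therefore has two odd cycles meeting C and one isolated vertex on C. Its fourth odd component contains the defect, so both paths are properly coloured. The two spokes of each path have different colours, since otherwise switching that path would remove a colour from the word. So both paths have even length, and the arcs closing them have odd length. These arcs have two inner vertices in total, so one has two and the other has none. Up to rotation, reflection and exchanging 1 with 2, every word is therefore

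$$1332213\quad\text{or}\quad 1332123 .$$

Switching one path exchanges the two patterns, so the first one occurs. In that word, consider the (1,3)-chains. The unpaired spoke has colour 3, and each of the two pairs consists of a 1 and a 3. Otherwise a switch would make colour 1 occur at most once.

Switching the two pairs independently gives four different words with colour 2 on the same two consecutive spokes. The first pattern can be placed like this in only two ways, and the second pattern in none. This is a contradiction. ∎

## 4. Five-edge-cuts

From now on, G = (V,E) is a counterexample to Theorem 1 of least order n. Then 28 ≤ n ≤ 44, and G has girth at least 5. If k(U) ≤ 4, then U or its complement has at most two vertices. By (A) and minimality,

$$\text{every cyclically 4-connected cubic graph of order less than } n \text{ has oddness at most } 2. \tag{2}$$

A *fragment* is a set Y with k(Y) = 5 and 5 ≤ |Y| ≤ n−5. It is *essential* if 7 ≤ |Y| ≤ n−7. The five cut edges have distinct ends in Y, called *ports*, since deleting a common end would give a smaller cycle-separating cut.

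We use the classical description of colourings at a 5-cut (cf. [5]). In a colouring of Y, one colour occurs three times on the cut and the other two occur once. The two exceptional cut edges determine the colours on the cut up to permutation. Let R(Y) be the graph whose vertices are the five cut edges and whose edges are the exceptional pairs that occur.

Switching a chain shows that R(Y) has no vertex of degree 1. So R(Y) is edgeless, or contains a 4-cycle or a 5-cycle, or is a triangle, or is a *bowtie* (two triangles sharing a vertex).

A fragment Z can be completed to a cubic graph Z⁺ by attaching one of three *caps*:

- a *path* on three vertices, for which the graph R is a 4-cycle;
- a *pentagon*, for which R is a 5-cycle;
- a *split cap*, consisting of an edge joining two ports s₁, s₂ and a new vertex w joined to the other three. Here R is the triangle on the three edges at w.

Every 4-cycle, 5-cycle or triangle arises from a suitable attachment.

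Say that Z *accepts* the cap if Z⁺ has a labelling with at most two defects, all in Z. If the graph R of the cap is contained in R(V∖Z), then Z does not accept the cap, because the labelling would extend to G with no new defects.

**Lemma 4.** *Let Z be a fragment with |Z| ≤ n−7.*

1. *For a path or pentagon cap, Z⁺ is bridgeless. It is cyclically 4-connected unless an end of the path is joined to two adjacent ports.*
2. *Z accepts every path cap and every pentagon cap.*
3. *Suppose that Z does not accept a split cap. Then there is X ⊂ Z with k(X) = 5, containing s₁, s₂ and no other port of Z, such that no colouring of X gives equal colours to the edges leaving Z at s₁ and s₂.*

*Proof.* (1) Consider a cut of Z⁺ with at most three edges and at least two vertices on each side. Choose a side U such that X = U∩Z has at most two ports. Then X ≠ ∅, since any two or more cap vertices are left by at least four edges.

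Some edge of the cut has an end in the cap. Otherwise U = X and k(X) ≤ 3 in G, so |U| = 1. Hence at most two edges join X to Z∖X, and k(X) ≤ 4 in G. It follows that X is one port or two adjacent ports, and that exactly one edge of the cut has an end in the cap.

If X is one port, the nonempty subset U∖X of the cap is left by at most two edges, which is impossible. If X is two ports, then U∖X is a single vertex adjacent to both. This is the stated exception.

Before proving (2) and (3), we show that **if ω(Z⁺) ≤ 2, then Z accepts the cap.** Take a 2-factor with at most two odd cycles. We can place the defects in Z unless the cap is a pentagon that belongs to the 2-factor. In that case Z has a labelling with one defect and with all five cut edges coloured 3. Switch the two (2,3)-chains that pair cut edges, so that four cut edges have colour 2. Now add alternate arcs of the pentagon as in Lemma 3, choosing those that cover all five vertices. The resulting even factor has at most three odd components, hence at most two, and each of them meets Z.

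(2) If Z⁺ is cyclically 4-connected, apply (2). If |Z| = 5, apply (C). Otherwise an end of the path forms a triangle with two ports. Contracting this triangle gives a smaller fragment with a path cap. By induction that cap is accepted, and the labelling extends over the triangle.

(3) For X ⊆ Z, the number of edges of Z⁺ leaving X is k(X)−2 if s₁, s₂ ∈ X, and k(X) otherwise. In particular Z⁺ is bridgeless, and it is 3-connected unless s₁ and s₂ are adjacent in G. By (C), |Z| ≥ 7. If two neighbours of w are adjacent, contract the triangle and use induction. So assume that they are pairwise nonadjacent.

By (2), Z⁺ is not cyclically 4-connected. So some X ⊊ Z contains s₁, s₂ and has k(X) ≤ 5. Choose X maximal. Then k(X) = 5, since otherwise X = {s₁,s₂} and a neighbour could be added.

If Z∖X had i ≤ 2 ports, then k(Z∖X) = 2i, and Z∖X would consist of two adjacent ports. So X contains no further port.

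By maximality, contracting X to a vertex x turns Z⁺ into a cyclically 4-connected cubic graph. By (2), this graph has a 2-factor with at most two odd cycles. It therefore has a labelling with at most two defects, neither of them at x or w. A colouring of X with equal colours at s₁ and s₂ has three different colours on its other cut edges. After permuting colours, it would extend this labelling to Z⁺, and Z would accept the cap. ∎

**Proposition 5.** *G has no essential fragment.*

*Proof.* By Lemma 4(2), for every essential fragment Y the graph R(Y) is edgeless, a triangle or a bowtie.

*Step 1: R(Y) is not a triangle.* Take a smallest essential Y for which it is. Two cut edges, with ends y₁, y₂ ∈ Y, then always have equal colours.

Suppose that y₁ and y₂ are adjacent. Then Y∖{y₁,y₂} is a colourable fragment, and each of its colourings extends to Y. So its edges to y₁ and y₂ always have equal colours, and its graph R is a triangle. It is therefore not a pentagon, so it is essential. This contradicts minimality. Hence y₁ and y₂ are nonadjacent.

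Cap Y with a path, joining one end to y₁ and y₂ and the other end to two nonadjacent ports. The result is cyclically 4-connected by Lemma 4(1). It remains uncolourable after deleting the two cap vertices other than the first end. By (D), |Y| ≥ 17.

The fragment Z = V∖Y does not accept the split cap corresponding to R(Y). So ω(Z⁺) ≥ 4, and Z⁺ has at most 28 vertices. By (C), Z⁺ has girth 5. It is therefore 3-connected, and it contains three disjoint copies of P\*. One copy avoids both w and the new edge. This gives a set of nine vertices in G left by three edges, a contradiction.

*Step 2: an uncolourable essential fragment has at least 21 vertices, and if it has exactly 21, it contains the graph N defined below.*

Let N be the hexagon u x y v x′ y′ together with a vertex z adjacent to u and v. This is the Petersen graph minus a three-vertex path, so it is colourable. In every colouring of N, exactly one of the pairs {x,x′} and {y,y′} has equal colours on its outgoing edges. Both pairs equal would violate parity, and neither pair equal would colour the Petersen graph.

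The Loupekine snarks consist of copies N₁, N₂, N₃ of N and a vertex c adjacent to each zᵢ. The pair {yᵢ,yᵢ′} is matched cyclically to {xᵢ₊₁,xᵢ₊₁′}, the last matching being either straight or crossed. In each of the two snarks, subdivide both edges of the last matching and join the two new vertices. The two resulting graphs of order 24 have the following properties.

- They are uncolourable. The three connections would have to alternate between equal and unequal colours, and the new edge does not affect this.
- They have girth 5, and every pentagon lies in some Nᵢ. Indeed, any other cycle passes through c, or meets all three copies, or contains an x–x′ or y–y′ path of one copy. In each case its length is at least 6.
- They are cyclically 5-connected. A cut of size at most 4 induces such a cut in the Loupekine snark, so one side has at most 2+2 vertices and is acyclic.
- They are not isomorphic. An isomorphism would preserve the copies of N, and hence c. Deleting all vertices within distance 2 of c leaves two 7-cycles joined by an edge in one graph, and a 14-cycle with a chord in the other.

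So these are the two snarks of order 24 in (D).

Now let Y be an uncolourable essential fragment with |Y| ≤ 21. By (F) and (D), Y is obtained from one of these two graphs by deleting a three-vertex path. Such a path meets at most two of the Nᵢ. This proves Step 2.

*Step 3: R(Y) is not a bowtie.* Otherwise apply Lemma 4(3) to Z = V∖Y and the two triangles of R(Y). We obtain sets X₁ and X₂ containing disjoint pairs of ports of Z.

In a three-vertex path, any two outgoing edges at different vertices can be coloured equally. The same holds in a fragment whose graph R is a 5-cycle or a bowtie, because any three vertices of R then span an edge. So each Xᵢ is an essential fragment, and by Step 1 it is uncolourable. Hence |Xᵢ| ≥ 21.

The set Z∖(X₁∪X₂) contains exactly one port, so it sends at least two edges to X₁∪X₂. Thus k(X₁∪X₂) ≥ 6. Submodularity of cuts gives k(X₁∩X₂) ≤ 4, so |X₁∩X₂| ≤ 2. Then |Z| ≥ 41, whereas |Z| ≤ 37.

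*Step 4.* If Y is an essential fragment, then Y and V∖Y are now both uncolourable. The smaller of them has at most 21 vertices, so it contains N. But N is a colourable essential fragment, contrary to Steps 1 and 3. ∎

Since n ≥ 28, Proposition 5 implies

$$k(U)\ge 6\quad\text{whenever } 6\le |U|\le 22. \tag{3}$$

**G has a short cycle.** Suppose that G has girth at least 8. Delete an edge and suppress its ends. The result is cyclically 4-connected, has girth at least 7 and has at most 42 vertices. It is uncolourable by (B), contrary to (E).

## 5. Closed sets

An *ear* of D ⊆ V is a path of length at least 2 with its ends in D and all its inner vertices outside D. The set D is *closed* if it has no ear of length at most 4. The *closure* cl(D) is the smallest closed superset of D, obtained by repeatedly adding such ears. For D ⊆ U, we define cl_U(D) in the same way using only ears inside U. Put

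$$a=\max\{|\mathrm{cl}(C)|: C \text{ a short cycle}\},\qquad b=\max(a,6).$$

A *lobe over D* is a nonempty connected set W, disjoint from D, such that:

- |D∪W| ≤ 22;
- every vertex of W has at least two neighbours in D∪W;
- D has no ear of length at most 4 inside D∪W.

The *level* of a vertex of W is its distance from D within D∪W. A level-1 vertex has exactly one neighbour in D, and level-1 vertices are pairwise at distance at least 3 in W. An *exit* is a vertex of W with a neighbour outside D∪W. We use the following notation.

| Symbol | Meaning |
|---|---|
| ℓ | number of *leaves* (vertices of degree 1 in W), which are the exits of level 1 |
| p | number of other level-1 vertices |
| s = 2p+ℓ | number of level-2 vertices |
| r | number of vertices of level at least 3 (possibly infinite level) |
| q | number of exits of level at least 2 |
| β | cycle rank of W |
| Δ | k(D∪W) − k(D) |
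| W°, κ | W with its leaves deleted, and κ = k(W°) |

The number of vertices of degree 3 in W equals both s+r−q and ℓ+2β−2. Hence

$$|W|=3p+2\ell+r,\qquad \Delta=q-p=p+r+2-2\beta,\qquad \kappa=p+q+\ell=s+\Delta. \tag{4}$$

In particular, |W| ≥ 3s/2 and Δ ≡ |W| (mod 2).

The *core* of a set is its largest subset of minimum degree at least 2. If β ≥ 1, the core of W arises from W° by deleting z ≥ 0 pendant vertices one after another, and κ−z edges leave it. So κ ≥ 5 if β = 1. If β ≥ 2, then κ−z ≥ 6 by (3), and the core has at least 8 vertices.

Call U *dense* if it has minimum degree at least 2, |U| ≥ 8 and k(U) ≤ 7. Thus a lobe with β ≥ 2 and κ ≤ 7 has a dense core.

**Lemma 6.** *Every lobe has |W| ≥ 4. If Δ = 1 then |W| ≥ 7, and if Δ ≤ 0 then |W| ≥ 10.*

*Proof.* If β = 0, then ℓ ≥ 2 and Δ ≥ 2. If β = 1, then |W| ≥ 5 and Δ = p+r. In this case Δ = 1 gives s ≥ 4, and Δ = 0 gives ℓ ≥ 5. If β ≥ 2, then |W| ≥ 8, and Δ ≤ 0 gives s ≥ 6. Now use (4) and parity. ∎

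**Lemma 7.** *Let W be a lobe over a pentagon D, and suppose that D∪W has no 6-cycle or 7-cycle. Then the level-2 vertices are pairwise nonadjacent, and no level-3 vertex has three neighbours of level 2. Consequently 2r ≥ 2s−q, and p+r ≥ 3 if β ≥ 1.*

*Proof.* Adjacent level-2 vertices give an ear of length 5, which closes to a 6-cycle or a 7-cycle. Among any three vertices of D, two are adjacent. So a level-3 vertex with three level-2 neighbours lies on a 7-cycle.

Counting the edges between levels 2 and 3 gives 2r ≥ 2s−q. A cycle in W has at least three vertices that are not of level 2, which gives the last claim. ∎

**Lemma 8.** *Let U be dense.*

1. *If |U| ≤ 17, then U contains a short cycle C with |cl_U(C)| ≥ 6.*
2. *If |U| ≤ 16, then U contains a short cycle C with |cl_U(C)| ≥ 7.*
3. *If |U| ≤ 14, then U contains a short cycle C with cl_U(C) = U. In particular a ≥ |U|.*

*Proof.* In (1) and (2), take a smallest counterexample U. No proper subset of U is then dense, so every lobe below with β ≥ 2 has κ ≥ 8.

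(1) For 8 ≤ u ≤ 17 and x = 2−7/u, we have 2(1+x+x²+x³) > u. So U contains a short cycle D by (H). As U is a counterexample, D is a pentagon, cl_U(D) = D, and U has no 6-cycle or 7-cycle.

The components of U∖D are lobes. Since k(U) ≤ 7, one of them has Δ ≤ 2, and it has at most 12 vertices. We apply Lemma 7 to it. If β = 0, then r ≥ 1, so Δ ≥ 3. If β = 1, then Δ = p+r ≥ 3. If β ≥ 2, then s = κ−Δ ≥ 6, and

$$|W|\ge 3p+2\ell+s-\tfrac q2=\tfrac92p+3\ell-\tfrac\Delta2\ge\tfrac94 s-1>12 .$$

Each case is a contradiction.

(2) A pentagon has no ear of length 2. So by (1), U contains a hexagon D with cl_U(D) = D. Some component W of U∖D has Δ ≤ 1 and |W| ≤ 10. If β ≥ 2, then s ≥ 7 and |W| > 10. So β = 1 and p+r = Δ ≤ 1. Let Q be the cycle of W.

If p = 0, then ℓ+r = κ ≥ 5 and 2ℓ+r ≤ 10. So W° = Q is a pentagon, and at least four of its vertices carry leaves. Let x be the leaf at the middle one of three consecutive such vertices.

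If p = 1, then r = 0 and ℓ ≤ 3. The set W° consists of a level-1 vertex x, its two neighbours, and ℓ vertices carrying leaves. At most one vertex of W° lies off Q, and such a vertex is pendant in W°. So x lies on Q, and the two vertices at distance 2 from x along Q carry leaves.

In both cases, W contains two paths of length 3 from x to different level-1 vertices, and each shares at least |Q|−4 consecutive edges with Q. The three level-1 vertices involved have different neighbours on the hexagon D. So one of the two paths closes through D to a cycle C′ of length 6 or 7. Then cl_U(C′) contains Q, and so has at least 7 vertices, a contradiction.

(3) By (2), choose D = cl_U(C) with |D| ≥ 7. Then k(D) ≥ 6. If D ≠ U, the components of U∖D are lobes with at most 7 vertices in total. By Lemma 6 and k(U) ≤ 7, there is just one, and it has 7 vertices and Δ = 1. Then |D| = 7, so k(D) ≥ 7 by parity, and k(U) ≥ 8. This is a contradiction. ∎

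**Lemma 9.** *A lobe with Δ < 0 has |W| ≥ 21−b.*

*Proof.* We may assume |W| ≤ 14. By (4), β ≥ 2 and s = κ−Δ ≥ κ+1. If κ ≥ 8, then s ≥ 9, so |W| = 14. Parity then gives Δ ≤ −2, so s ≥ 10 and |W| ≥ 15, a contradiction.

So the core is dense, and Lemma 8(3) gives a ≥ |W|−ℓ−z, where z ≤ κ−6. Hence

$$a+|W|\ge 2|W|-\ell-z\ge 3s-z\ge 2\kappa+9\ge21. \qquad∎$$

## 6. Proof of Theorem 1

### 6.1 A potential

Put

$$\psi(D)=5|D|+17k(D).$$

**Lemma 10.** *Let K be a minimal uncolourable vertex set whose complement D contains a cycle. Then D is closed, ψ(D) ≤ 220 and |D| ≤ 22.*

*Proof.* A minimal uncolourable subgraph H of G[K] spans K. Every vertex of K with a neighbour in D has degree 2 in H. By (G), the neighbours in H of such a vertex have degree 3 in H, and D is closed.

Since k(D) ≥ 5, we have H ≠ P\*. So 17k(D) ≤ 5|K| by (G). This gives ψ(D) ≤ 5n ≤ 220 and |K| ≥ 17. If |D| ≥ 6, then Proposition 5 gives k(D) ≥ 6. Then 17k(D) ≤ 5|K| and parity give |K| ≥ 22. ∎

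Fix a short cycle C such that A = cl(C) has a vertices. The set A is connected and has minimum degree at least 2.

Call a closed set D ⊇ A *admissible* if it is disjoint from some minimal uncolourable set. Admissible sets have at most 22 vertices. By Lemmas 3 and 10,

$$\mathrm{cl}(A\cup\{v\})\ \text{ is admissible for every vertex } v. \tag{5}$$

**Lemma 11.** *Let D ⊊ D′ be admissible. Suppose that |D| ≥ b+2, or that |D| ≥ b and |D′| ≤ 20. Then*

$$\psi(D')-\psi(D)\ge\min\{50,\ 22\,|D'\setminus D|\}.$$

*If D′ has minimum degree at least 2, then ψ(D′) − ψ(D) ≥ 50.*

*Proof.* Repeatedly delete from D′ a vertex outside D that has at most one remaining neighbour. Each deletion lowers ψ by at least 22. What remains is D together with some lobes over D. By Lemma 9 and the size assumptions, each lobe has Δ ≥ 0. By Lemma 6, each contributes 5|W|+17Δ ≥ 50. ∎

In particular, every admissible set with at least b+2 vertices has ψ ≤ 220.

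### 6.2 Blocks

A *block* is a connected admissible set B ≠ A of minimum degree at least 2. The core of a closed set is closed. So if v is within distance 4 of A, the core of cl(A∪{v}) is either A or a block.

By Lemma 6, a block has at least a+4 ≥ b+2 vertices. Hence ψ(B) ≤ 220.

**Lemma 12.** *Let B be a block.*

1. *We have ψ(B) ≥ 182, and every connected closed set D with A ⊆ D ⊊ B has |D| ≤ b+1.*
2. *W = B∖A is a lobe over A.*
3. *If y is an exit of level j ≤ 3 with cl(A∪{y}) = B, then j = 3 and ψ(B) ≤ 198.*

*Proof.* (1) Every connected admissible D ≠ A contains an admissible set A′ with exactly b vertices. If a ≥ 6, take A′ = A. If a = 5, then G has no 6-cycle or 7-cycle, so the pentagon A has no ear of length at most 5. We can then add to A any vertex of D adjacent to it. In both cases ψ(A′) ≥ 132 by (3).

If |B| ≤ 20, Lemma 11 gives ψ(B) ≥ 182. If |B| ≥ 21, then (3) gives ψ(B) ≥ 207.

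Now let D be as in the statement, and suppose |D| ≥ b+2. By Lemma 6, |D| ≤ 18. Applying Lemma 11 twice gives ψ(B) ≥ 132+44+50 > 220, a contradiction.

(2) Each component W₁ of W is a lobe, and A∪W₁ is connected and closed. It has at least a+4 ≥ b+2 vertices, so it equals B by (1).

(3) Extend a path of length j from A to y to a path of length 4, leaving B immediately after y. Since B is closed, all 4−j new vertices lie outside B. Let v be the last one. Then cl(A∪{v}) contains the whole path, so it contains B and 4−j further vertices. By (5) and Lemma 11,

$$220\ge\psi(B)+\min\{50,\ 22(4-j)\}.$$

As ψ(B) ≥ 182, the claim follows. ∎

Since A is closed and G has girth at least 5, there are 8k(A) paths of length 4 that start in A and have all their other vertices outside A. Call them *rays*.

### 6.3 The case a ≥ 6

There are at least 48 rays, so two of them have the same end v. The core of cl(A∪{v}) is then a block B. Let W = B∖A. We have |W| ≤ 16 and ψ(A) ≥ 132.

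By Lemma 12(1), cl(A∪{y}) = B for every y of level 2 or 3. So by Lemma 12(3), there is no exit of level 2.

If x is a leaf, then cl(A∪{x}) ≠ B by Lemma 12(3). So A∪{x} is closed by Lemma 12(1). The neighbour of x in W is therefore not adjacent to another level-2 vertex, and it has two neighbours of level 3. In particular, W° has minimum degree at least 2.

Put t = r−q, the number of non-exits of level at least 3. From (4),

$$2\beta-2=2p+t,\qquad |W|=2\kappa-\Delta+t,\qquad \psi(B)\ge132+10\kappa+12\Delta+5t. \tag{6}$$

In particular β ≥ 1 and t is even. We claim that

$$\psi(B)\ge199\ \Longrightarrow\ t\ge2\ \text{ and }\ 3t\ge2\ell. \tag{7}$$

Indeed, by Lemma 12(3) there is then no exit of level 3. So t counts all level-3 vertices, which gives 3t ≥ 2ℓ. If t = 0, then r = q = ℓ = 0, so |W| = 3p and k(W) = p. Lemma 6 gives p ≥ 2, and then (3) gives p ≥ 6, contrary to |W| ≤ 16. This proves (7).

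The following four cases cover all possibilities.

**Case 1: β = 1.** Here p = t = 0, and W° is a cycle on which the ℓ level-2 vertices are pairwise nonadjacent. So Δ = q ≥ 3 and κ ≥ 5. By (6), ψ(B) ≥ 218, contradicting (7).

**Case 2: κ ≥ 8.** Since |W| ≤ 16, (6) gives Δ ≥ t, and then ψ(B) ≥ 212+17t. By (7), t ≥ 2. So ψ(B) > 220, a contradiction.

**Case 3: W° is dense and |W°| ≥ 15.** Lemma 8(2) gives a ≥ 7. So a = 7, |W| = |W°| = 15 and |B| = 22. By parity, κ = 7 and k(A) ≥ 7. From ψ(B) ≤ 220 we get k(B) = 6, so Δ ≤ −1. Now (6) gives t = 0, while ψ(B) = 212. This contradicts (7).

**Case 4: W° is dense and |W°| ≤ 14.** Lemma 8(3) gives a ≥ |W°| = κ+2p+t. Hence |B| ≥ 18−Δ+2(p+t). Also k(B) ≥ 6+max(Δ,0). Therefore

$$\psi(B)\ge192+10(p+t)+12\max(\Delta,0).$$

As β ≥ 2, we have p+t ≥ 1, so (7) applies. Then ψ(B) ≤ 220 forces p = 0, t = 2 and Δ ≤ 0. But now ℓ = κ−Δ ≥ 6, contrary to 3t ≥ 2ℓ.

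So a ≥ 6 is impossible.

### 6.4 The case a = 5

Now A is a pentagon, b = 6, and G has no 6-cycle or 7-cycle.

**Claim.** *For every block B, the lobe W = B∖A is a pentagon with leaves at two nonadjacent vertices.*

*Proof.* By Lemma 12(1), cl(A∪{y}) = B for every y of level 3. The same holds for y of level 2 whenever this closure has more than 7 vertices.

Let y be an exit of level 2. Its neighbour of level 3 has no other neighbour of level 2. Otherwise cl(A∪{y}) would contain an ear of A of length 6 and so equal B, contrary to Lemma 12(3).

Every other level-2 vertex has two neighbours of level 3. By Lemma 7, each of these is shared with at most one further level-2 vertex. So there are at least s vertices of level 3, and r ≥ s.

Put g = ψ(B) − ψ(A) = ψ(B) − 110. By (4),

$$g=5|W|+17\Delta=32p+10\ell+22r+34(1-\beta).$$

We have g ≤ 110. If there is an exit of level 3, then g ≤ 88.

*Suppose β ≥ 2.* Since |W| ≤ 17, Lemma 8(1) gives κ ≥ 8. So

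$$|W|\ge5p+3\ell\ge\tfrac52(8-\Delta).$$

If Δ ≤ 1, this exceeds 17. If Δ = 2, parity gives |W| ≥ 16, so g ≥ 114. If Δ ≥ 3, then g ≥ 100+9Δ/2 > 110. All three are impossible.

*Suppose β = 0.* Then r ≥ ℓ ≥ 2, so g ≥ 98 and there is no exit of level 3. Thus W has at least s ≥ ℓ vertices of degree 3. But it has exactly ℓ−2.

So β = 1, and W has exactly ℓ vertices of degree 3.

Suppose that there is no exit of level 3. Then p = 0, and the vertices of degree 3 are exactly those of level 3. The level-2 vertices have degree 2 and are adjacent to leaves, so they lie off the cycle. Then r ≥ 5 and g ≥ 120, a contradiction.

Hence g = 22(p+r)+10(p+ℓ) ≤ 88. By Lemma 7, p+r = 3 and p+ℓ ≤ 2. As the level-2 vertices are pairwise nonadjacent, the cycle of W is a pentagon. It consists of the three vertices counted by p+r and two nonadjacent vertices of level 2.

Suppose p ≥ 1. Then a level-1 vertex lies on this pentagon, and either of its neighbours y on the pentagon is an exit of level 2. The set cl(A∪{y}) contains the whole pentagon and so equals B, contrary to Lemma 12(3). Hence p = 0, r = 3 and ℓ = 2. ∎

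We finish by counting rays. As in Lemma 7, the ten vertices at distance 2 from A are pairwise nonadjacent, and a vertex at distance 3 has at most two neighbours among them. Call such a vertex *double* if it has two.

Suppose that a vertex u at distance 2 has two double neighbours. Then the core of cl(A∪{u}) is a block containing two ears of A of length 6, contrary to the Claim. So there are at most five double vertices.

There are 40 rays. Two different rays agree in both their last and their penultimate vertex only if the penultimate vertex is double, and each double vertex gives just one such pair. So the rays realise at least 35 different ordered pairs (penultimate vertex, last vertex).

The last vertex of a ray is at distance at least 2 from A, so there are at most 44−10 = 34 possibilities for it. Hence two rays have the same end v and different penultimate vertices.

The union of A with these two rays has minimum degree at least 2. So both rays lie in the core of cl(A∪{v}), which is a block. By the Claim, a block contains exactly four rays, and they have four different ends. This contradiction proves Theorem 1. ∎

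**Proof of Theorem 2.** By Theorem 1, a cyclically 4-connected cubic graph with at most 44 vertices and oddness at least 4 has cyclic connectivity exactly 4. By [8, 9], it belongs to 𝓜. Conversely, the 31 members of 𝓜 are nontrivial snarks of order 44 and oddness 4 [9]. ∎
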